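\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GLB}{\mathbb{GLB}}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F_q}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathbb Y}
\newcommand{\CY}{\mathcal C\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the classification of finite traces\\
for the group of infinite matrices over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
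Gorin, Kerov and Vershik classified the traces of the Schwartz--Bruhat algebra of the group $\GLB$
of almost upper-triangular matrices over a finite field. Their proof rests on Thoma's theorem about
the infinite symmetric group. We give a short proof which does not assume Thoma's theorem, and
reproves it along the way.

The main tool is an observation about a few random boxes of a large Young diagram. With high
probability, the Young symmetrizer can only permute them within the arms and legs of the diagonal
hooks. A union bound and compactness then give the list of extreme traces and the unique
decomposition of every trace.

We also recover the description of the unipotent traces by probability measures on the Borel
subgroup, and the type $II_\infty$ factor representations on spaces of flags.
\end{abstract}

\tableofcontents

\section*{Historical preface}

The group $\GLB$ was introduced by Kerov, Vershik and Zelevinsky in 1982. Its representation theory
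was outlined in \cite{VK98}, \cite{VK07}, and proofs appeared in \cite{GKV}. There the traces are
classified in two steps. Zelevinsky's theorem on parabolic restriction \cite{Z} reduces the problem
to the Young graph, and the answer for that graph is quoted from Thoma \cite{Th}. The difficulty lies
in the second step, whose first proofs, by Edrei \cite{Ed} and Thoma, used value distribution theory.

\section{Introduction}

\subsection{Overview}

Let $\A=\A(\GLB)$ be the convolution algebra of locally constant, compactly supported functions on
$\GLB$. The classification theorem \cite[Theorem 2.24]{GKV} states that its extreme traces are
indexed by triples $(\alpha,\beta,f)$, and gives a formula for them. Here $f$ runs over an explicit
countable set, and $(\alpha,\beta)$ runs over the \emph{Thoma simplex} $\Omega$, given by
$$
 \alpha_1\ge\alpha_2\ge\dots\ge0,\qquad \beta_1\ge\beta_2\ge\dots\ge0,\qquad
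 \sum_i(\alpha_i+\beta_i)\le1 .
$$
Our aim is a simpler proof of this theorem, which is Theorem \ref{thm_main} below. The whole proof
is contained in Section \ref{sec_class}. Its inputs from representation theory are Green's labelling
of the characters of $GL(n,q)$, which is needed to state the theorem, and textbook facts about finite
symmetric groups.

The remaining two sections derive the two further results singled out in the abstract of \cite{GKV}.
\begin{itemize}
\item Section \ref{sec_unip} identifies the unipotent traces with probability measures. In
\cite{GKV} this uses the positivity of Kostka--Foulkes polynomials. We replace it by a recursion over
invariant hyperplanes.
\item Section \ref{sec_rep} treats the factor representations on flags. The construction is that of
\cite{GKV}; we shorten its verification.
\end{itemize}
We do not discuss the group $\mathbb{GLU}$, ergodicity of the measures, or the biregular
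representation.

\subsection{Motivations and comments}

Thoma's theorem has several later proofs. Vershik and Kerov \cite{VK81} derived it from the
asymptotics of the characters of $S(n)$, and in \cite{KOO} these asymptotics come from shifted
symmetric functions. Okounkov \cite{Ok} used representations of the infinite bisymmetric group.
Bufetov and Gorin \cite{BG} combined a monotonicity theorem with the ergodic method and a separately
proved law of large numbers for Young diagrams. Matveev \cite{Mat} proved the generalization to
Macdonald functions. Vershik and Tsilevich \cite{VT} treated the case of finitely many rows and
columns by the RSK algorithm.

We follow the asymptotic strategy of \cite{VK81}, and our closing compactness argument is that of
\cite{KOO}. The gain is in the central estimate, Proposition \ref{prop_estimate}.

The closest earlier work on this estimate is by F\'eray and \'Sniady \cite{FS}. Two of our ingredients
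are in \cite[Section 2.1]{FS}: a character is an average of coefficients of the Young symmetrizer, and
a row--column factorization of a permutation moves none of its fixed points. They go on to sum over all
factorizations, obtain Stanley's character formula by a cancellation argument, and bound its terms.
We observe that, outside an event of small probability, one can tell at once whether a factorization
exists and what its sign is. So no sum over factorizations has to be analyzed. The resulting error
term is weaker than theirs, but it suffices. The comparison of sampling with and without replacement is
modelled on the proof of de Finetti's theorem by Diaconis and Freedman \cite{DF}.

In particular, the proof needs no value distribution theory, shifted symmetric functions, hook
formula, RSK algorithm, martingale convergence or Ring Theorem.

\subsection{List of main notations and theorems}

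\begin{flushleft}
{\bf Notations:}

$G_n$, $\B_n$, $\id_n$ --- the group $GL(n,q)$, its upper-triangular subgroup, its unit

$\Y$, $\Y_n$ --- all Young diagrams, and those with $n$ boxes

$\mu\nearrow\lambda$ --- $\lambda$ is obtained from $\mu$ by adding a box

$\dim(\lambda/\mu)$ --- number of chains $\mu\nearrow\dots\nearrow\lambda$;
$\dim\lambda=\dim(\lambda/\emptyset)$

$\zeta^\lambda$ --- irreducible character of the symmetric group $S(n)$, $\lambda\in\Y_n$

$\Lambda$ --- real algebra of symmetric functions, with $h_n,e_n,p_n,m_\lambda,s_\lambda$ as in \cite{M}

\medskip
{\bf Key theorems:}

\emph{Proposition \ref{prop_estimate}} is the estimate by random boxes.

\emph{Theorem \ref{thm_main}} classifies the traces.

\emph{Theorems \ref{thm_values} and \ref{thm_measure}} describe the unipotent traces.

\emph{Theorem \ref{thm_rep}} realizes the factor representations on flags.
\end{flushleft}

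\section{The algebra $\A(\GLB)$ and its traces}\label{sec_class}

\subsection{Basic definitions}

Write $X^{(n)}$ for the top left $n\times n$ corner of an infinite matrix $X$ over $\F$. Let $\GLB_n$
be the compact group of those $X$ for which $X^{(n)}\in G_n$, $X_{ij}=0$ for $i>\max(j,n)$, and
$X_{ii}\neq0$ for $i>n$. Then $\GLB=\bigcup_n\GLB_n$. Its Haar measure is normalized to give mass $1$
to $\B=\GLB_0$.

For $g\in G_n$, let $I_g$ be the indicator of $\Cyl_g=\{X\in\GLB_n: X^{(n)}=g\}$, and put
$\delta_g=|\B_n|\,I_g$. Then $\delta_g\delta_h=\delta_{gh}$ and $\delta_g^*=\delta_{g^{-1}}$. So these
functions span a copy $\A_n$ of the group algebra of $G_n$, and $\A=\bigcup_{n\ge0}\A_n$. Splitting
$\Cyl_g$ into cylinders of the next level gives the inclusion $\A_n\subset\A_{n+1}$:
\begin{equation}\label{eq_embed}
 \delta_g=\frac1{|\Ext(g)|}\sum_{h\in\Ext(g)}\delta_h,\qquad
 \Ext(g)=\left\{\begin{pmatrix}g&*\\0&*\end{pmatrix}\in G_{n+1}\right\}.
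\end{equation}

\begin{definition}
A \emph{trace} is a linear functional $\chi$ on $\A$ with $\chi(ab)=\chi(ba)$ and $\chi(a^*a)\ge0$ for
all $a,b\in\A$.
\end{definition}

We identify functionals on $\A_n$ with functions on $G_n$ by writing $\chi(g)=\chi(\delta_g)$.

\subsection{Facts from representation theory of finite groups}

The parabolic induction of class functions $\theta$ on $G_k$ and $\theta'$ on $G_l$ is
\begin{equation}\label{eq_ind}
 (\theta\circ\theta')(g)=\sum_W\theta(g|_W)\,\theta'(g|_{\F^{k+l}/W}),\qquad g\in G_{k+l},
\end{equation}
where $W$ runs over the $g$-invariant subspaces of dimension $k$. This product is associative and
commutative. Let $\iota$ be the homomorphism from $\Lambda$ to the resulting algebra which sends $h_n$
to the trivial character of $G_n$.

The irreducible characters of the groups $G_n$ are labelled by finitely supported families of Young
diagrams, indexed by the monic irreducible polynomials other than $x$. Let $\CY'$ be the set of
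families $f$ whose diagram at $x-1$ is empty, and let $\chi^f$ be the corresponding character of
$G_{|f|}$. The labelling is constructed so that the following holds. We use the convention of
\cite{GKV}, in which one-row diagrams give trivial characters.

\begin{theorem}[Green \cite{Gr}; see {\cite[\S9]{Z}}, {\cite[Chapter IV]{M}}]
The characters
$$
 \chi^{f,\lambda}=\chi^f\circ\iota(s_\lambda),\qquad f\in\CY',\quad\lambda\in\Y,\quad|f|+|\lambda|=n,
$$
are the irreducible characters of $G_n$, each listed once.
\end{theorem}

In \cite{GKV} the character $\chi^{f,\lambda}$ is denoted by $\chi^{f+E_1(\lambda)}$.

For $\pi\in S(k)$ let $p_\pi$ be the product of the power sums $p_l$ over the cycles of $\pi$, where
$l\ge1$ is the length of the cycle. We use Pieri's rule $h_1s_\mu=\sum_{\mu\nearrow\lambda}s_\lambda$,
Frobenius' formula and Young's branching rule \cite[I.5, I.7]{M}. The last two read
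\begin{equation}\label{eq_frob}
 p_\pi=\sum_{\mu\in\Y_k}\zeta^\mu(\pi)\,s_\mu,\qquad
 \zeta^\lambda(\pi)=\sum_{\mu\in\Y_k}\zeta^\mu(\pi)\dim(\lambda/\mu)\quad(|\lambda|\ge k).
\end{equation}

Let $S(n)$ permute the boxes of $\lambda\in\Y_n$. The \emph{Young symmetrizer} is
$y=\sum\sgn(c)\,rc$, where $r$ preserves every row and $c$ preserves every column. A factorization
$\sigma=rc$ is unique if it exists. So the coefficient $y(\sigma)$ is $\sgn(c)$ in that case, and $0$
otherwise. The element $\frac{\dim\lambda}{n!}y$ is an idempotent whose left ideal has character
$\zeta^\lambda$ \cite[Theorem 4.3, Lemma 4.26]{FH}. Computing the trace of $a\mapsto\pi ay$ on the
group algebra, we get
\begin{equation}\label{eq_sym}
 \frac{\zeta^\lambda(\pi)}{\dim\lambda}=\frac1{n!}\sum_{\tau\in S(n)}y(\tau^{-1}\pi^{-1}\tau).
\end{equation}
The right side is the average of $y$ over the conjugacy class of $\pi$.

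\subsection{Reduction to the Young graph}

Call $\varphi:\Y\to[0,\infty)$ \emph{harmonic} if
$\varphi(\mu)=\sum_{\mu\nearrow\lambda}\varphi(\lambda)$ for every $\mu$.

\begin{proposition}\label{prop_reduction}
The formula $\chi|_{\A_n}=\sum_{|f|+|\lambda|=n}\varphi_f(\lambda)\chi^{f,\lambda}$ is a bijection
between traces $\chi$ and families $(\varphi_f)_{f\in\CY'}$ of harmonic functions.
\end{proposition}

\begin{proof}
A trace of $\A$ is a compatible sequence of traces $\chi_n$ of the algebras $\A_n$. The traces of
$\A_n$ are the combinations of the $\chi^{f,\lambda}$ with coefficients $\varphi_f(\lambda)\ge0$. By
\eqref{eq_embed}, Frobenius reciprocity and Pieri's rule,
$$
 \bigl\langle\chi_{n+1}|_{\A_n},\chi^{f,\mu}\bigr\rangle_{G_n}
 =\bigl\langle\chi_{n+1},\chi^{f,\mu}\circ\iota(h_1)\bigr\rangle_{G_{n+1}}
 =\sum_{\mu\nearrow\lambda}\varphi_f(\lambda).
$$
So compatibility means exactly that every $\varphi_f$ is harmonic.
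\end{proof}

\subsection{Random boxes of a Young diagram}

The simplex $\Omega$ is compact and metrizable under coordinatewise convergence. For
$\omega=(\alpha,\beta)\in\Omega$ let $F\mapsto F(\omega)$ be the homomorphism $\Lambda\to\mathbb R$
given by
$$
 p_1(\omega)=1,\qquad p_l(\omega)=\sum_i\alpha_i^l+(-1)^{l-1}\sum_i\beta_i^l\quad(l\ge2).
$$
This is the specialization $\mathcal Sp_{\alpha,\beta,1}$ of \cite{GKV}.

\begin{definition}
Let $\lambda\in\Y_n$, $n\ge1$. Its $i$th \emph{arm} is the part $\{(i,j)\in\lambda:j\ge i\}$ of row
$i$, and its $j$th \emph{leg} is the part $\{(i,j)\in\lambda:i>j\}$ of column $j$. If their sizes are
$a_i$ and $b_j$, we put $\omega_\lambda=((a_i/n),(b_j/n))\in\Omega$.
\end{definition}

The arms and legs partition $\lambda$. The diagonal of $\lambda$ has at most $\sqrt n$ boxes, so at
most $\sqrt n$ arms and at most $\sqrt n$ legs are nonempty.

\begin{proposition}[Sampling estimate]\label{prop_estimate}
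Let $1\le k\le n$, $\lambda\in\Y_n$, $\pi\in S(k)$ and $\mu\in\Y_k$. Then
\begin{equation}\label{eq_estimate}
 \left|\frac{\zeta^\lambda(\pi)}{\dim\lambda}-p_\pi(\omega_\lambda)\right|\le\frac{4k^2}{\sqrt n},
 \qquad
 \left|\frac{\dim(\lambda/\mu)}{\dim\lambda}-s_\mu(\omega_\lambda)\right|\le\frac{4k^2}{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
Choose boxes $x_1,\dots,x_k$ of $\lambda$ independently and uniformly. If they are distinct, let
$\sigma$ send each $x_i$ to $x_{\pi(i)}$ and fix the other boxes. If not, draw $\sigma$ uniformly from
the conjugacy class of $\pi$ in $S(n)$. In both cases $\sigma$ is uniform in this class, so
$\E\,y(\sigma)=\zeta^\lambda(\pi)/\dim\lambda$ by \eqref{eq_sym}.

Give a cycle of $\pi$ of length $l$ the weight $1$ if its boxes $x_i$ all lie in one arm, the weight
$(-1)^{l-1}$ if they all lie in one leg, and the weight $0$ otherwise. Let $Z$ be the product of the
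weights of all cycles. By independence, $\E Z=p_\pi(\omega_\lambda)$.

Call an ordered pair of boxes $(x,x')$ \emph{bad} if $x'$ lies in a leg and in the row of $x$, or if
$x'$ lies in an arm and in the column of $x$. In particular, $(x,x)$ is bad. A leg meets a row at most
once, and an arm meets a column at most once. So each $x$ has at most $2\sqrt n$ bad partners $x'$.
Hence the probability that some pair $(x_i,x_j)$ with $i\ne j$ is bad is at most $2k^2/\sqrt n$.

Suppose that no such pair is bad. Then the $x_i$ are distinct, two of them in the same row lie in the
same arm, and two of them in the same column lie in the same leg. We claim that $y(\sigma)=Z$.

Assume that $\sigma=rc$. If $\sigma x=x$, then the box $cx=r^{-1}x$ lies in both the column and the row
of $x$, so it equals $x$. Thus $r$ and $c$ permute the $x_i$ and fix all other boxes. It follows that
$r$ moves boxes only within arms, and $c$ only within legs. So $\sigma$ preserves every arm and every
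leg, and agrees with $c$ on the legs. This gives $Z=\sgn(c)=y(\sigma)$. Conversely, if $Z\ne0$, then
$\sigma$ preserves every arm and every leg, and hence has the form $rc$. So when there is no
factorization, $Z=0=y(\sigma)$. The claim is proved.

Since $|y(\sigma)-Z|\le2$ always, the first inequality follows. By \eqref{eq_frob}, the second
difference in \eqref{eq_estimate} is the scalar product of the first, as a function of $\pi\in S(k)$,
with the unit vector $\zeta^\mu$. So it obeys the same bound.
\end{proof}

We also need two standard properties of $\Omega$.

\begin{lemma}\label{lem_omega}
\begin{enumerate}
\item The functions $\omega\mapsto F(\omega)$, $F\in\Lambda$, form a dense subalgebra of $C(\Omega)$.
\item Every $\omega\in\Omega$ is a limit of points $\omega_\lambda$ with $|\lambda|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p_l$ are continuous because $\alpha_i,\beta_i\le1/i$. They separate points, since $\omega$ can be
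read from the poles and residues of
$$
 \sum_{l\ge2}p_l(\omega)z^{l-2}=\sum_i\frac{\alpha_i^2}{1-\alpha_iz}-\sum_i\frac{\beta_i^2}{1+\beta_iz}.
$$
The Stone--Weierstrass theorem gives the first statement.

The limits in the second statement form a closed set, so we may assume that
$\gamma=1-\sum_i(\alpha_i+\beta_i)$ is positive. Take an $m\times m$ square. For each $i\le m$, add
$\lfloor\alpha_im^2/\gamma\rfloor$ boxes to row $i$ and $\lfloor\beta_im^2/\gamma\rfloor$ boxes to
column $i$. The resulting diagram $\lambda$ has $(1+o(1))m^2/\gamma$ boxes, and
$\omega_\lambda\to\omega$ as $m\to\infty$.
\end{proof}

\subsection{Classification of traces}

\begin{theorem}[Classification theorem]\label{thm_main}
For every $\omega\in\Omega$ and $f\in\CY'$ there is a trace $\chi^{\omega,f}$ of $\A(\GLB)$ which
vanishes on $\A_n$ for $n<|f|$ and satisfies
$$
 \chi^{\omega,f}|_{\A_n}=\sum_{\lambda\in\Y_{n-|f|}}s_\lambda(\omega)\,\chi^{f,\lambda}
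 \qquad(n\ge|f|).
$$
The map $(\omega,f)\mapsto\mathbb R_+\chi^{\omega,f}$ is a bijection from $\Omega\times\CY'$ onto the
set of extreme rays of the cone of traces. Moreover, every trace has a unique representation
$$
 \chi=\sum_{f\in\CY'}\int_\Omega\chi^{\omega,f}\,M_f(d\omega)
$$
with finite positive Borel measures $M_f$.
\end{theorem}

\begin{proof}
By \eqref{eq_estimate} and Lemma \ref{lem_omega}, $s_\mu(\omega)$ is a limit of ratios
$\dim(\lambda/\mu)/\dim\lambda$, so it is nonnegative. By Pieri's rule and $h_1(\omega)=1$, it is
harmonic in $\mu$. Hence every finite measure $M$ on $\Omega$ gives a harmonic function
\begin{equation}\label{eq_integral}
 \varphi(\mu)=\int_\Omega s_\mu\,dM .
\end{equation}
The $s_\mu$ span $\Lambda$, so $\varphi$ determines $M$ by Lemma \ref{lem_omega}.

Conversely, let $\varphi$ be harmonic. Iterating the definition gives
$\varphi(\mu)=\sum_{\lambda\in\Y_n}\dim(\lambda/\mu)\varphi(\lambda)$ for $n\ge|\mu|$. Let $M^{(n)}$
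be the measure which puts mass $\varphi(\lambda)\dim\lambda$ at $\omega_\lambda$ for each
$\lambda\in\Y_n$. Its total mass is $\varphi(\emptyset)$, and \eqref{eq_estimate} gives
$$
 \left|\varphi(\mu)-\int_\Omega s_\mu\,dM^{(n)}\right|\le\frac{4|\mu|^2}{\sqrt n}\,\varphi(\emptyset).
$$
Since $\Omega$ is compact, the $M^{(n)}$ have a weak limit point $M$, and it satisfies
\eqref{eq_integral}.

By Proposition \ref{prop_reduction}, the cone of traces is therefore isomorphic to the cone of
families $(M_f)$ of finite measures. The extreme rays of the latter are spanned by the unit masses at
the points $(\omega,f)$, and these correspond to the traces $\chi^{\omega,f}$.
\end{proof}

\noindent{\bf Remark.} The bijection \eqref{eq_integral} is Thoma's theorem.

\section{Unipotent traces and probability measures}\label{sec_unip}

\subsection{Formulations}

The \emph{unipotent} traces are $\chi^\omega=\chi^{\omega,\emptyset}$. Let $P_\lambda$ and $Q_\lambda$
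be the Hall--Littlewood functions with parameter $t$. Let $\widetilde Q_\lambda$ be the image of
$Q_\lambda$ under $p_l\mapsto p_l/(1-t^l)$, and put $n(\lambda)=\sum_i(i-1)\lambda_i$. The following
two statements correspond to Theorems 3.3--3.5 and Theorem 4.1 of \cite{GKV}.

\begin{theorem}[Values of unipotent traces]\label{thm_values}
Suppose that $g\in G_n$ has Jordan type $\lambda(u)$ at each monic irreducible polynomial $u$, and put
$k_u=\deg u$. Then $\chi^\omega(g)=F_g(\omega)$, where
$$
 F_g=\prod_u q^{k_un(\lambda(u))}\,
 \widetilde Q_{\lambda(u)}\bigl(x_1^{k_u},x_2^{k_u},\dots;q^{-k_u}\bigr)\in\Lambda .
$$
\end{theorem}

\begin{theorem}[Unipotent traces as measures]\label{thm_measure}
For each $\omega\in\Omega$ there is a unique probability measure $\varrho_\omega$ on $\B$ with
$\varrho_\omega(\Cyl_g)=\chi^\omega(I_g)$ for all $n$ and all $g\in\B_n$. Distinct points $\omega$
give distinct measures.
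\end{theorem}

\subsection{Proofs}

A \emph{flag} in $V_n=\F^n$ is a chain of subspaces $A=(V_n=A_0\supseteq A_1\supseteq\dots)$ which is
eventually zero. Its \emph{type} is the sequence $d_i(A)=\dim A_{i-1}/A_i$, $i\ge1$.

\begin{proof}[Proof of Theorem \ref{thm_values}]
Define $F_g=\sum_{\lambda\in\Y_n}\iota(s_\lambda)(g)\,s_\lambda$, so that
$\chi^\omega(g)=F_g(\omega)$. Cauchy's identity
$\sum_\lambda s_\lambda(x)\,s_\lambda=\prod_i\sum_m x_i^mh_m$ and \eqref{eq_ind} give
\begin{equation}\label{eq_flags}
 F_g(x)=\sum_{A:\ gA=A}\ \prod_i x_i^{d_i(A)} .
\end{equation}
This is the invariant flag generating function. Its product formula is known, see \cite{Ram}, and we
recall the reason.

The projections onto the primary components of $g$ are polynomials in $g$. So invariant flags split,
and $F_g$ is a product over the components. On a component of type $\lambda$ with $\deg u=k$, the
invariant subspaces are the submodules of a module of type $\lambda$ over the discrete valuation ring
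$\F[x]_{(u)}$. Dimension equals $k$ times length.

Put $t=q^{-k}$. The Hall algebra of this ring is isomorphic to $\Lambda$, the module of type $\lambda$
going to $t^{n(\lambda)}P_\lambda$ \cite[III, (3.4)]{M}. Also
$h_m=\sum_{|\lambda|=m}t^{n(\lambda)}P_\lambda$ \cite[III.4, Example 1]{M}. Hence
$h_\mu=\sum_\lambda a_{\lambda\mu}t^{n(\lambda)}P_\lambda$, where $a_{\lambda\mu}$ counts the chains of
submodules with quotients of lengths $\mu_1,\mu_2,\dots$. Under the usual scalar product the bases dual
to $h_\mu$ and $P_\lambda$ are $m_\mu$ and $\widetilde Q_\lambda$, by \cite[III, (4.4)]{M}. Therefore
$\sum_\mu a_{\lambda\mu}m_\mu=t^{-n(\lambda)}\widetilde Q_\lambda$. It remains to replace $x_i$ by
$x_i^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_measure}]
Call a matrix \emph{split} if its eigenvalues lie in $\F$. We first show that $\St_n=\iota(e_n)$ is
nonnegative on split matrices. The argument is the classical one for the sign of the M\"obius function
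of a modular lattice, due to Weisner and Rota; see \cite[Sections 3.9--3.10]{St}.

Fix a split $g\in G_n$, $n\ge1$, and consider only $g$-invariant subspaces. Put
$\mathfrak m(W)=(-1)^{\dim W}\St_{\dim W}(g|_W)$. The identity $\sum_i(-1)^ie_ih_{l-i}=0$, $l\ge1$,
says that $\sum_{W\subseteq U}\mathfrak m(W)=0$ for $U\neq0$. Choose an invariant line $L$ and group
the terms according to $W+L$. By induction on $\dim U$ we get $\sum_{W:\,W+L=U}\mathfrak m(W)=0$ for
all $U\supseteq L$. For $U=V_n$ this reads
$$
 \St_n(g)=\sum_{W:\ W\oplus L=V_n}\St_{n-1}(g|_W).
$$
Since $\St_0=1$, induction gives $\St_n(g)\ge0$.

If $\omega$ has finitely many nonzero coordinates and they sum to $1$, Cauchy's identity gives
$$
 \sum_\lambda s_\lambda(\omega)\,s_\lambda
 =\prod_i\Bigl(\sum_m\alpha_i^mh_m\Bigr)\prod_j\Bigl(\sum_m\beta_j^me_m\Bigr).
$$
Apply $\iota$. The product \eqref{eq_ind} preserves nonnegativity on split matrices, so
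$\chi^\omega(g)\ge0$ for $g\in\B_n$. By Lemma \ref{lem_omega} this extends to all $\omega$.

The numbers $\chi^\omega(I_g)$ are consistent by linearity, and $\chi^\omega$ equals $1$ on the
indicator of $\B$. Kolmogorov's theorem gives a unique measure $\varrho_\omega$. By Theorem
\ref{thm_values}, the $F_g$ with $g$ unitriangular span $\Lambda$, so $\varrho_\omega$ determines
$\omega$.
\end{proof}

\section{Groupoid construction of factor representations}\label{sec_rep}

As in \cite[Theorems 5.11, 5.12]{GKV}, let $\omega=(\alpha,0)$ with $\sum_i\alpha_i=1$ and
$\alpha_2>0$. We consider only flags whose weight $w(A)=\prod_i\alpha_i^{d_i(A)}$ is positive. By
\eqref{eq_flags}, $\chi^\omega(g)=\sum_{gA=A}w(A)$.

\subsection{The space of pairs of flags}

An \emph{extension} of a flag $A$ in $V_n$ is a flag $A^+$ in $V_{n+1}$ with $A^+\cap V_n=A$. It
raises one coordinate $d_i$ of the type by $1$. It is obtained by adjoining to $A_0,\dots,A_{i-1}$ a
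vector with last coordinate $1$, determined modulo $A_{i-1}$. So for a given $i$ with $\alpha_i>0$
there are $N_i=q^{d_1(A)+\dots+d_{i-1}(A)}$ extensions, and $\Ext(\id_n)$ permutes them transitively.
Define $\kappa$ by $\kappa=1$ in $V_0$ and $\kappa(A^+)=N_i\kappa(A)$. This is the size of the Schubert
cell.

An infinite flag is a sequence $X=(X_n)$ of successive extensions. Let $\Gamma$ be the set of pairs
$(X,Y)$ such that $X_m$ and $Y_m$ have the same type for all large $m$. For flags $A,B$ of the same
type in $V_n$, let $U(A,B)\subset\Gamma$ consist of the pairs with $X_n=A$, $Y_n=B$ and equal types for
all $m\ge n$. The formulas
$$
 \eta\{X:X_n=A\}=\frac{w(A)}{\kappa(A)},\qquad \rho(U(A,B))=\frac{w(A)}{\kappa(A)\kappa(B)}
$$
are consistent because $\sum_i\alpha_i=1$. They define the measures used in \cite{GKV}.

Let $E_{A,B}\in L_2(\Gamma,\rho)$ be $\sqrt{\kappa(A)\kappa(B)}$ times the indicator of $U(A,B)$. For
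fixed $n$ these functions are orthogonal, and
\begin{equation}\label{eq_refine}
 \|E_{A,B}\|^2=w(A),\qquad E_{A,B}=\sum_i\frac1{N_i}\sum_{A^+,B^+}E_{A^+,B^+},
\end{equation}
where $A^+$ and $B^+$ run over the extensions raising $d_i$. Their closed spans $H_n$ increase with $n$
and have dense union.

For $g,h\in\GLB_n$, the ratio $\rho(U(gA,hB))/\rho(U(A,B))$ does not change when $A,B$ are replaced by
extensions. So $\rho$ is quasi-invariant, with this ratio as its cocycle. The associated unitary
representation of $\GLB\times\GLB$ is therefore
$$
 T(g,h)E_{A,B}=E_{gA,hB}.
$$
Let $v$ be the functional on $\bigcup_nH_n$ given by integration over the diagonal against $\eta$.

\subsection{The representation and its trace}

\begin{theorem}\label{thm_rep}
The functional $v$ is invariant under all $T(g,g)$. For $a\in\A$, the generalized vector
$\xi(a)=T(a,1)v$ belongs to $\bigcup_nH_n$, and $v(\xi(a))=\chi^\omega(a)$. The closure of $\xi(\A)$ is
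$T$-invariant, and on it the operators $T(g,1)$ generate a factor of type $II_\infty$.
\end{theorem}

\begin{proof}
On $H_n$ the functional $v$ is the scalar product with $v_n=\sum_AE_{A,A}$, a vector of squared norm
$\chi^\omega(\id_n)<\infty$. This gives the invariance. By \eqref{eq_embed} and \eqref{eq_refine},
$T(\delta_{\id_n},1)v_{n+1}=v_n$. So for $a\in\A_n$ the vector $T(a,1)v_m$ is the same for all
$m\ge n$, and this vector is $\xi(a)$. Thus
$$
 \xi(\delta_g)=\sum_AE_{gA,A},\qquad v(\xi(\delta_g))=\sum_{gA=A}w(A)=\chi^\omega(g).
$$
In the same way $\langle\xi(a),\xi(b)\rangle=\chi^\omega(b^*a)$, and $T$ acts on $\xi(\A)$ by
two-sided translations of $a$.

So $\xi(\A)$ is the Hilbert algebra of the trace $\chi^\omega$. Its left von Neumann algebra
$\mathcal V$ carries a faithful normal semifinite trace $\tau$ extending $\chi^\omega$
\cite[Part I, Chapters 5--6]{Dix}. A central projection $z\ne0,1$ of $\mathcal V$ would split
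$\chi^\omega$ into two non-proportional traces, contrary to Theorem \ref{thm_main}. Hence $\mathcal V$
is a factor.

The extensions of a flag $A$ with $d_1(A)\ge1$ have total weight
$w(A)\sum_i\alpha_iN_i\ge(1+\alpha_2)w(A)$. So $\tau(1)\ge\chi^\omega(\id_n)\to\infty$, and the factor
is infinite. A minimal projection of $\A_n$ in the block of $\chi^{\emptyset,(n-1,1)}$ has trace
$s_{(n-1,1)}(\omega)\ge\alpha_1^{n-1}\alpha_2>0$. This trace is at most $1/(n-1)$, because
$\sum_{\lambda\in\Y_n}s_\lambda(\omega)\dim\lambda=1$. Thus $\mathcal V$ has nonzero projections of
arbitrarily small trace, and is not of type $I$.
\end{proof}

\end{document}
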